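\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\newcommand{\te}{t_{echo}}
\newcommand{\bte}{\bar t_{echo}}
\newcommand{\bts}{\bar t_*}
\newcommand{\fin}{\phi_{in}}
\newcommand{\fout}{\phi_{out}}
\newcommand{\Seff}{S_{\rm eff}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sech}{\operatorname{sech}}

\title{\boldmath Echoes and Fast Scrambling: \\ An Exact Relation for Stationary Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Saraswat and Afshordi found that, in several limits of spherical charged black holes, the delay of echoes from a Planck scale membrane has the same leading logarithm as the scrambling time. We show that this follows from a sum rule which holds for stationary black holes of Einstein gravity in any dimension, with no spatial symmetry imposed on the black hole, the membrane or the perturbation. After a natural average over the horizon, the echo time exceeds the shock wave scrambling time by $(\beta/2\pi)\ln(\delta S/S_m)$, with no additive constant. Here $\delta S$ is the injected entropy and $4GS_m$ is the excess area of the membrane. We then bound the departure from the average. If $\delta S=S_m$, every direction on a Kerr-Newman horizon is scrambled no later than $(\beta/2\pi)\ln[\cosh(\sqrt3\pi/2)/\pi]\approx0.141\beta$ after the average echo time, for any spin, charge and shape of the perturbation. This constant is optimal. We also show that the echo time stays within $0.61\beta$ of the thermodynamic estimate $(\beta/2\pi)\ln[(S-S_{ext})/\delta S]$ on the entire Kerr-Newman-AdS family.}

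\begin{document}
\maketitle

\section{Introduction}

If quantum gravity places a partially reflecting membrane just outside a horizon, waves that fall in return later as echoes \cite{Cardoso,ADA}. When the membrane is a proper Planck length from the horizon, the delay $\te$ is logarithmic in the Planck length. As noted in \cite{ADA}, this makes it comparable to the time a black hole needs to scramble information \cite{HP,SeS}.

In gravity, scrambling is diagnosed by the shock wave that an infalling perturbation creates near the horizon. Out of time order correlators and mutual information are disrupted as the shift produced by the shock grows, and the scrambling time $t_*$ is the time at which the dimensionless shift reaches one \cite{SS,SS2}. For spherical charged black holes this leads to the estimate \cite{Leich,Brown}:
\begin{equation}\label{tS}
t_*\sim t_S\equiv\frac{\beta}{2\pi}\ln\left(\frac{S-S_{ext}}{\delta S}\right).
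\end{equation}
Here $\beta$ is the inverse temperature, $S$ is the entropy, $S_{ext}$ is the entropy of the extremal black hole with the same charges, and $\delta S$ is the entropy added by the perturbation.

Saraswat and Afshordi \cite{SA} compared $\te$ with Eq.~\eqref{tS} for large, small, non-extremal and near extremal AdS Reissner-Nordstr\"om black holes. They found that the leading logarithms agree if $\delta S$ is chosen so that the horizon moves by a proper Planck length. Earlier, Barb\'on and Mag\'an had related the reflection time from the stretched horizon to the no-cloning bound \cite{BM}. Since then, a link between the two times has appeared in the black hole S-matrix \cite{BGP}, in brick wall models \cite{Tera}, and as an inequality for traversable wormholes \cite{Djo}. For Kerr black holes the two times agree to leading logarithmic order \cite{ADA,Abedi}. Shock waves on rotating horizons have been studied in \cite{BS,BD,MP}. In particular, Blake and Davison derived the equation for the Kerr-AdS shock profile and solved it at slow rotation \cite{BD}. To our knowledge, no earlier work relates the two times beyond the leading logarithm without assuming spherical symmetry.

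In this work, we derive such a relation. Without symmetry both times depend on a point $x$ of the horizon. We show that the horizon carries a probability measure, independent of both the membrane and the perturbation, for which the exponential averages of the two times obey:
\begin{equation}\label{main}
\bte-\bts=\frac{\beta}{2\pi}\ln\left(\frac{\delta S}{S_m}\right),\qquad S_m=\frac{A_{membrane}-A_H}{4G}.
\end{equation}
The prescription of \cite{SA} is the spherical case of $\delta S=S_m$. We then prove optimal bounds on how far $t_*(x)$ can exceed its average. We use geometric optics for the echo, as in \cite{SA}, and treat the perturbation to first order. All relations between times hold up to terms that vanish when the membrane distance and the strength of the perturbation go to zero on a fixed background. No term of order $\beta$ is dropped.

In Section \ref{s2}, we define the two times and derive Eq.~\eqref{main}. In Section \ref{s3}, we apply it to the black holes of \cite{SA} and find the optimal bound for non-spherical perturbations. In Section \ref{s4}, we turn to rotating black holes and obtain the optimal bound for the Kerr-Newman family. In Section \ref{s5}, we compare the echo time with Eq.~\eqref{tS} and with the scrambling time of a single Hawking quantum. In Section \ref{s6}, we discuss the trapping of echoes by backreaction, and we conclude in Section \ref{s7}. The longer derivations are in the appendices.

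\section{Universal Features of Echo and Scrambling Times}\label{s2}

\subsection{Defining the Echo Time}

Consider a $d+1$-dimensional solution of Einstein's equations, with any matter content and cosmological constant $\Lambda$. We make the following assumptions:
\begin{enumerate}
\item There is a Killing field $\xi$ with a bifurcate Killing horizon of surface gravity $\kappa=2\pi/\beta>0$. The bifurcation surface $\cB$ is compact and connected, with area $A_H$.
\item Signals are sent and received at a $\xi$-invariant timelike surface, which we call the barrier. It carries a time $t$ with $\xi(t)=1$. A smooth $\xi$-invariant congruence of ingoing null rays runs from the barrier across the future horizon. A similar outgoing congruence runs from the past horizon to the barrier.
\item The ingoing rays sent at one instant meet the future horizon in a section whose ingoing null expansion is negative.
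\end{enumerate}
The barrier can be the angular momentum barrier or the AdS boundary. Assumption 3 follows from the focusing theorem if the rays form an initially converging light front and the null energy condition holds. We will check it directly in each example.

Choose future directed null normals $n,k$ to $\cB$ with $n\cdot k=-1/2$, and give the point $\exp_x(Un+Vk)$ the coordinates $(U,V,x)$. The flow of $\xi$ is the boost:
\begin{equation}\label{boost}
(U,V,x)\mapsto(e^{-\kappa t}U,e^{\kappa t}V,x),
\end{equation}
so these coordinates cover the whole region where $|UV|$ is small. The future horizon is $U=0$ and the past horizon is $V=0$. The exterior is $U<0<V$, where $\sqrt{-UV}$ is the proper distance to $\cB$. We put the membrane at $-UV=\ell(x)^2$, where $\ell$ is a small multiple of a fixed smooth positive function. The choice made in \cite{SA} is $\ell=\ell_p$.

Let $v$ be the departure time of the ingoing ray through a point, and let $u$ be the arrival time of the outgoing ray. The function $Ve^{-\kappa v}$ is boost invariant and smooth across the future horizon, so it is a smooth function of $UV$ and $x$. The same applies to $Ue^{\kappa u}$ at the past horizon. Therefore:
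\begin{equation}\label{phis}
V=e^{\kappa v}\left[\fin(x)+\mathcal O(UV)\right],\qquad U=-e^{-\kappa u}\left[\fout(x)+\mathcal O(UV)\right],
\end{equation}
for two positive functions $\fin,\fout$ on $\cB$. The echo time is the round trip time $u-v$ evaluated on the membrane:
\begin{equation}\label{techo}
\te(x)=\frac{\beta}{2\pi}\left[\ln\left(\frac{\fin\fout}{\ell^2}\right)+\mathcal O(\ell^2)\right].
\end{equation}

\subsection{Near Horizon Expansion of the Area}

Both times will turn out to be controlled by the area of surfaces $U=U(x)$, $V=V(x)$. Since $\cB$ is the fixed set of an isometry, it is totally geodesic. Write $X=Un+Vk$ and let $\gamma_{ab}$ be the metric of $\cB$. The geodesic deviation equation gives the induced metric of the surface to second order:
\begin{equation}
\gamma_{ab}+\nabla_aX\cdot\nabla_bX-R_{aXbX}.
\end{equation}
Define a one-form $\omega$ on $\cB$ by $\nabla_ak=\omega_ak$, so that $\nabla_an=-\omega_an$. The trace of the second term is then $-(D-\omega)U\cdot(D+\omega)V$, where $D$ is the derivative on $\cB$. By boost invariance $\gamma^{ab}R_{aXbX}=Y\,UV$ for some function $Y$. The Gauss equation and Einstein's equations give:
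\begin{equation}\label{Y}
Y=\tfrac12R_{\cB}-\Lambda-16\pi G\,T(n,k),
\end{equation}
where $R_\cB$ is the scalar curvature of $\cB$. After an integration by parts, the area is:
\begin{equation}\label{area}
A[U,V]=A_H-\frac12\int_\cB V\,\cD U\,dA+\mathcal O(U^2V^2),\qquad \cD=-(D-\omega)^2+Y.
\end{equation}
The remainder has this form because Eq.~\eqref{boost} only allows terms of equal degree in $U$ and $V$. The operator $\cD$ is the stability operator of marginally trapped surfaces \cite{AMS,Mars}. On a rotating horizon it differs from its adjoint $\cD^\dagger=-(D+\omega)^2+Y$. We need three consequences of Eq.~\eqref{area}.

First, it gives the expansions of horizon sections. At $V=0$, the derivative $\delta A/\delta V$ is smooth and homogeneous of degree one in $U$, so it is exactly linear. Also $\partial_U\cdot\partial_V=-1/2$ on both horizons, by boost invariance. Thus the section $U=-h(x)$ of the past horizon has outgoing null expansion:
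\begin{equation}\label{theta}
\theta_{out}=\tfrac12\cD h,
\end{equation}
where the null normal has inner product $-1/2$ with $\partial_U$. In the same way, the section $V=\fin$ of the future horizon has ingoing expansion $-\frac12\cD^\dagger\fin$. Assumption 3 therefore reads:
\begin{equation}\label{pos}
\cD^\dagger\fin>0.
\end{equation}

Second, $\cD$ has a positive inverse. By Eq.~\eqref{pos}, the elliptic operator $f\mapsto\fin^{-1}\cD^\dagger(\fin f)$ has a positive zeroth order coefficient. The maximum principle and the Fredholm alternative show that it is invertible and that its inverse preserves positivity. Taking adjoints, the same is true of $\cD$. The strong maximum principle then gives $h>0$ whenever $\cD h$ is non-negative and not identically zero.

Third, the rays with $v=0$ meet the membrane at $V\simeq\fin$, $U\simeq-\ell^2/\fin$. A boost makes both coordinates of order $\ell$. The excess area of this section of the membrane, divided by $4G$, is therefore:
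\begin{equation}\label{Sm}
S_m=\frac1{8G}\left[\int_\cB\frac{\ell^2}{\fin}\,\cD^\dagger\fin\,dA+\mathcal O(\ell^4)\right].
\end{equation}

\subsection{Defining the Scrambling Time}

Now send a weak perturbation into the black hole with a smooth horizon. We use the setting of the physical process first law \cite{HH,AMV}. The spacetime is unchanged near the past horizon, a smooth flux $T_{VV}\ge0$ crosses the future horizon in a compact range of $V>0$, and the black hole settles down afterwards. The entropy grows by:
\begin{equation}\label{dS}
\delta S=\int dS>0,\qquad dS=2\pi\,V\,T_{VV}\,dV\,dA.
\end{equation}
We measure time from the release of the perturbation. For a pulse of finite duration we fix this instant by requiring:
\begin{equation}\label{origin}
\int e^{-\kappa v}dS=\delta S.
\end{equation}
It lies between the beginning and the end of the pulse.

Follow the perturbed event horizon back to the past horizon, and let it cross at $U=-h(x)$. To first order, the Raychaudhuri equation on the event horizon is $d\theta_{out}/dV=-8\pi GT_{VV}$, and $\theta_{out}$ vanishes at late times. Comparing with Eq.~\eqref{theta} gives:
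\begin{equation}\label{shock}
\cD h=16\pi G\int T_{VV}\,dV,
\end{equation}
so $h>0$ everywhere. In the frame of a late outgoing signal the pulse is a shock wave along $V=0$. It moves the surface $U=-h$ to the final horizon $U=0$, so $h$ is the Dray-'t Hooft shift and Eq.~\eqref{shock} is the shock wave equation \cite{DtH,Sfetsos}.\footnote{For planar black holes, the relation between the shock wave equation and the variation of the entropy functional is known \cite{Dong}. A thermodynamic relation for shock waves on static horizons was derived in \cite{LY}.}

A signal due at the barrier at time $t$ has $U=-e^{-\kappa t}\fout$. Its relative shift is $\alpha=e^{\kappa t}h/\fout$, which is the local version of the shock parameter of \cite{SS,Leich}. We define the scrambling time by $\alpha=1$:
\begin{equation}\label{tstar}
t_*(x)=\frac{\beta}{2\pi}\ln\left(\frac{\fout}{h}\right).
\end{equation}
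This threshold has an invariant meaning. Signals from the direction $x$ that were due later than $t_*(x)$ start behind the perturbed event horizon.

\subsection{The Sum Rule}

By Eq.~\eqref{pos}, we can define a positive measure on the horizon and an associated average:
\begin{equation}\label{mu}
d\mu=\frac1{8G}\,\fout\,\cD^\dagger\fin\,dA,\qquad \Seff=\int_\cB d\mu,\qquad\langle f\rangle=\frac1\Seff\int_\cB f\,d\mu.
\end{equation}
Neither the membrane nor the perturbation enters this definition. For a direction dependent time we define $\bar t$ by $e^{-\kappa\bar t}=\langle e^{-\kappa t(x)}\rangle$.

For the echo time, Eqs.~\eqref{techo} and \eqref{Sm} give, up to a relative error of order $\ell^2$:
\begin{equation}
\int e^{-\kappa\te}d\mu=\frac1{8G}\int\frac{\ell^2}{\fin}\,\cD^\dagger\fin\,dA=S_m.
\end{equation}
For the scrambling time we move the operator onto $h$. We then use Eqs.~\eqref{dS}--\eqref{shock}, together with $\fin=Ve^{-\kappa v}$ on the future horizon:
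\begin{equation}
\int e^{-\kappa t_*}d\mu=\frac1{8G}\int\fin\,\cD h\,dA=2\pi\int\fin T_{VV}\,dV\,dA=\delta S.
\end{equation}
We have arrived at our first main result. Under assumptions 1--3, for every membrane profile and every perturbation:
\begin{equation}\label{sumrule}
\boxed{\ \bte=\frac{\beta}{2\pi}\ln\left(\frac{\Seff}{S_m}\right),\qquad\bts=\frac{\beta}{2\pi}\ln\left(\frac{\Seff}{\delta S}\right).\ }
\end{equation}
The same $\Seff$ appears in both expressions, and subtracting them gives Eq.~\eqref{main}. The averaged times coincide if and only if $\delta S=S_m$.

When $\delta S=S_m$, the continuous function $e^{-\kappa t_*}-e^{-\kappa\te}$ has zero mean, so the two times are equal in at least one direction. Moreover, Markov's inequality shows that the directions with $t_*(x)<\bte-\tau$ make up a fraction at most $e^{-\kappa\tau}$ of the measure. Early scrambling is thus confined to a small part of the horizon. In the next two sections we bound late scrambling.

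\section{Echo and Scrambling Times for Spherically Static Black Holes}\label{s3}

\subsection{Spherical Perturbations}

The black holes of \cite{SA} have $d\ge3$ and the metric:
\begin{equation}
ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+r^2d\Omega_{d-1}^2.
\end{equation}
We use radial rays and a barrier at $r=r_t$. Then $\omega=0$, and $\fin$ and $\fout$ are constants. Near the horizon $r-r_H\simeq-\kappa UV/2$, so comparison with Eq.~\eqref{area} gives:
\begin{equation}
r_H^2\,\cD=-\nabla^2+W,\qquad W=(d-1)\kappa r_H,
\end{equation}
where $\nabla^2$ is the Laplacian on the unit sphere. Assumption 3 holds because $W>0$.

For $\ell=\ell_p$, the quantity $S_m$ is the entropy change under $\delta r_H=\pi\ell_p^2/\beta$, which is the perturbation chosen in \cite{SA}. There the echo time is written as $\kappa\te=\ln(\beta r_H/\ell_p^2)+\chi$. In this notation:
\begin{equation}
\Seff=\pi(d-1)e^\chi S.
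\end{equation}
A spherical perturbation with $\delta S=S_m$ has $t_*=\te$, including the term $\chi$, for every $f$ and $r_t$. In this special case the reason is elementary. The pulse meets the new event horizon exactly at the membrane, so the two times are given by the same tortoise integral.

\subsection{Localized Perturbations}

For a general flux, Eq.~\eqref{shock} gives:
\begin{equation}\label{conv}
e^{\kappa(\bts-t_*(x))}=\frac{h(x)}{\langle h\rangle}=\int g_W(\vartheta_{xx'})\,dp(x').
\end{equation}
Here $dp$ is the probability measure proportional to the source, $\vartheta_{xx'}$ is the angle between $x$ and $x'$, and $g_W$ is the Green function of $-\nabla^2+W$, normalized to have mean one. Regularity at the antipode fixes:
\begin{equation}\label{g}
g_W(\vartheta)=g_W(\pi)\,{}_2F_1\!\left(b_+,b_-;\tfrac{d-1}2;\cos^2\tfrac\vartheta2\right),\qquad b_++b_-=d-2,\quad b_+b_-=W.
\end{equation}
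The series has positive coefficients, since $(j+b_+)(j+b_-)=j(j+d-2)+W$. Hence $g_W$ is smallest at $\vartheta=\pi$. The mean of $\cos^{2j}(\vartheta/2)$ on the sphere is $(\frac{d-1}2)_j/(d-1)_j$, so the mean of the hypergeometric function is ${}_2F_1(b_+,b_-;d-1;1)$. Gauss's theorem then gives:
\begin{equation}\label{gpi}
g_W(\pi)=\frac{\Gamma(1+b_+)\Gamma(1+b_-)}{\Gamma(d-1)}=\prod_{l\ge1}\left(1+\frac W{l(l+d-2)}\right)^{-1}.
\end{equation}
Inserting this in Eq.~\eqref{conv}, we find that every perturbation satisfies:
\begin{equation}\label{sph}
\max_xt_*(x)-\bts\le\frac\beta{2\pi}\sum_{l\ge1}\ln\left(1+\frac{(d-1)\kappa r_H}{l(l+d-2)}\right).
\end{equation}
Equality is approached as the flux concentrates at one point.

For $d=3$ the right hand side is at most $2r_H$, even when $\beta\to\infty$. For large AdS Schwarzschild black holes, Stirling's formula shows that it tends to $\pi L\sqrt{2(d-1)/d}$, where $L$ is the AdS radius. This is the time needed to reach the antipode at the butterfly velocity of \cite{SS,RSS}, and it is much larger than $\beta$. So the average in Eq.~\eqref{main} cannot be replaced by a pointwise statement valid for all black holes, even with an error of order $\beta$.

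\section{Echo and Scrambling Times for Kerr-Newman Black Holes}\label{s4}

\subsection{Overview of the Kerr-Newman-AdS Solution}

The four dimensional solution with parameters $m$, $q$ and $0\le a<L$ is built from:
\begin{equation}
\begin{gathered}
\Delta=(r^2+a^2)\left(1+\frac{r^2}{L^2}\right)-2mr+q^2,\qquad\Sigma=r^2+a^2\cos^2\theta,\\
\Delta_\theta=1-\frac{a^2}{L^2}\cos^2\theta,\qquad\Xi=1-\frac{a^2}{L^2}.
\end{gathered}
\end{equation}
The asymptotically flat case is $L=\infty$. Let $r_+$ be the largest root of $\Delta$, and set $R^2=r_+^2+a^2$ and $\Sigma_+=\Sigma(r_+,\theta)$. Then $\kappa=\Delta'(r_+)/2R^2$. We put the barrier at $r=r_t$ and use the principal null rays, for which:
\begin{equation}\label{lambda}
u-v=2\int_r^{r_t}\frac{r'^2+a^2}{\Delta(r')}\,dr'=\frac1\kappa\ln\left(\frac\lambda{r-r_+}\right)+\mathcal O(r-r_+).
\end{equation}
This defines a length $\lambda$, and the integral is the usual echo time of a rotating black hole \cite{ADA}. The membrane lies at $r=r_++\delta r$. We also trade the shift $h$ for the radial displacement $\eta=\lambda h/\fout$. Then:
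\begin{equation}\label{KNtimes}
\te=\frac1\kappa\ln\frac\lambda{\delta r},\qquad\delta r=\frac{\kappa R^2\ell^2}{2\Sigma_+},\qquad t_*=\frac1\kappa\ln\frac\lambda\eta.
\end{equation}

Let $\varphi$ be the co-rotating angle, scaled to have period $2\pi/\Xi$, and let $d\Omega=\sin\theta\,d\theta\,d\varphi$. In Appendix \ref{aA} we show that:
\begin{equation}\label{W}
d\mu=\frac{\lambda W}{4G\kappa}\,d\Omega,\qquad W(\theta)=2\kappa r_+-\frac{\kappa^2a^2\sin^2\theta}{\Delta_\theta}\ \ge\ \frac{\kappa r_+}2.
\end{equation}
Thus assumption 3 and the sum rule hold for every non-extremal member of the family. We also show that $\cD h$ is a positive multiple of $\cL\eta$, where:
\begin{equation}\label{L}
\begin{split}
\cL&=-\frac1{\sin\theta}\partial_\theta\,\Delta_\theta\sin\theta\,\partial_\theta-\frac{\Sigma_+^2}{R^4\Delta_\theta\sin^2\theta}\partial_\varphi^2-B\,\partial_\varphi+W,\\
B&=\frac{2a}{R^2}\left(r_++\frac{\kappa\Sigma_+}{\Delta_\theta}\right).
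\end{split}
\end{equation}
For $q=0$ this agrees, up to an overall sign, with the operator that Blake and Davison obtained from the linearized Einstein equations (Eq.~(3.10) of \cite{BD}). This is an independent check of Section \ref{s2}.

\subsection{Optimal Bound for Asymptotically Flat Black Holes}

Now set $L=\infty$. We do not have a closed form for the Green function of $\cL$, but it can be compared with Eq.~\eqref{g}. In Appendix \ref{aB} we use such a comparison to prove that every positive function with $\cL\eta\ge0$ obeys:
\begin{equation}\label{harnack}
\frac{\min\eta}{\langle\eta\rangle}\ \ge\ \max\left\{\frac\pi{\cosh(\sqrt3\pi/2)},\ e^{-11\kappa r_+}\right\}.
\end{equation}
Together with the sum rule, this gives our second main result. On any non-extremal Kerr-Newman black hole, every perturbation with $\delta S=S_m$ satisfies:
\begin{equation}\label{KN}
\boxed{\ 0\ \le\ \max_xt_*(x)-\bte\ \le\ \min\left\{\frac\beta{2\pi}\ln\left(\frac{\cosh(\sqrt3\pi/2)}\pi\right),\ 11\,r_+\right\}.\ }
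\end{equation}
The first entry is approximately $0.141\beta$. It equals the right hand side of Eq.~\eqref{sph} for $d=3$ and $W=1$. It is therefore optimal, and the worst case is a point source on a Schwarzschild black hole. The second entry is not optimized. It shows that near extremality the time at which the last direction scrambles matches $\bte$ to within a vanishing fraction of $\beta$.

Rotation can forbid equality of the two times in all directions at once. For constant $\ell$, such an equality needs $\eta\propto1/\Sigma_+$. At the poles we have:
\begin{equation}
\cL\left(\frac1{\Sigma_+}\right)=\frac{r_+^2-5a^2-q^2}{R^4}.
\end{equation}
For Kerr this is negative when $a/m>\sqrt5/3$. Above this spin no non-negative flux produces the required profile, although the sum rule still holds.

\section{Echoes vs Other Scrambling Time Scales}\label{s5}

\subsection{Comparison to the Thermodynamic Time Scale}

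Eq.~\eqref{sumrule} is an exact version of Eq.~\eqref{tS}, with $S-S_{ext}$ replaced by $\Seff$. Since the comparison in \cite{SA} was made with $t_S$ itself, we now bound the difference. We take $S_{ext}$ at fixed charge and angular momentum. We let $\frac32r_+\le r_t\le2r_+$, which is the range covered by the Reissner-Nordstr\"om photon sphere. In Appendix \ref{aC} we prove that on the whole Kerr-Newman-AdS family:
\begin{equation}\label{ratio}
\frac1{24}\le\frac{\Seff}{S-S_{ext}}\le16e.
\end{equation}
For $\delta S=S_m$ it follows that:
\begin{equation}\label{thermo}
|\bte-t_S|<0.61\,\beta.
\end{equation}
If $r_+\ge L$ the barrier may be moved out any distance, up to the AdS boundary, and the bound holds with $1.4\beta$ in place of $0.61\beta$. These constants are not optimal. However, they are uniform in size, spin and charge, including the approach to extremality and to $a=L$.

\subsection{Comparison to the Single Quantum Time Scale}

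Another common convention is $\delta S=1$ \cite{Leich}. Eq.~\eqref{main} then gives $\bts-\bte=\kappa^{-1}\ln S_m$. For constant $\ell$, an integration by parts in Eq.~\eqref{Sm} gives:
\begin{equation}
S_m=\frac{\ell^2}{8G}\int_\cB\left[\tfrac12R_\cB-\Lambda-16\pi G\,T(n,k)-|\omega+D\ln\fin|^2\right]dA.
\end{equation}
In four dimensions the first term integrates to at most $4\pi$ by the Gauss-Bonnet theorem, as in Hawking's topology theorem \cite{Hawking}. If $\Lambda=0$ and the dominant energy condition holds, the other terms are non-positive. Hence, for any hair and spin:
\begin{equation}\label{GB}
S_m\le\frac{\pi\ell^2}{2G},
\end{equation}
with equality for Schwarzschild. For $\ell^2=G$ and $\delta S=1$ this gives $\bts\le\bte+\kappa^{-1}\ln(\pi/2)$.

For asymptotically flat Kerr-Newman black holes we can remove the averages. The sum rule reads $\langle\eta\rangle\int W\,d\Omega=4G\kappa\,\delta S$. Since $W\le2\kappa r_+\le r_+^2/R^2$, we get $\langle\eta\rangle\ge G\kappa R^2\delta S/(\pi r_+^2)$. Also $\delta r\le\kappa R^2\ell^2/(2r_+^2)$. Combining these with Eq.~\eqref{harnack}, we obtain:
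\begin{equation}\label{first}
\max_xt_*(x)-\min_x\te(x)\le\frac\beta{2\pi}\ln\left(\frac{\ell^2\cosh(\sqrt3\pi/2)}{2G\,\delta S}\right).
\end{equation}
Equality is again approached by a point source on Schwarzschild. For $\ell^2=G$ and $\delta S=1$, the last direction scrambles at most $0.214\beta$ after the earliest echo.

\section{Discussion: When Can an Echo Escape?}\label{s6}

So far the echo has been a test signal, and scrambling has been computed on a smooth horizon. Suppose now that one thin pulse plays both roles. It reaches the membrane at $U=-\ell^2/\fin$ and meets the event horizon at $U=-h$. By Eqs.~\eqref{techo} and \eqref{tstar}:
\begin{equation}
e^{\kappa(\te-t_*)}=\frac{h\,\fin}{\ell^2}.
\end{equation}
Thus the reflection happens behind the event horizon exactly when $t_*(x)<\te(x)$. The choice of outgoing rays drops out of this condition.

The trapping of an echo by its own backreaction was pointed out, using spherical models, in \cite{Chen,GM}. Our results give the thresholds without that symmetry. If $\delta S<S_m$, part of the reflection happens outside the event horizon, however the energy is distributed. If $\delta S>S_m$, part of it happens inside. On a Kerr-Newman black hole, Eq.~\eqref{first} shows that all of it happens inside once:
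\begin{equation}
\delta S>\frac{\ell^2}{2G}\cosh\frac{\sqrt3\pi}2\approx3.81\,\frac{\ell^2}G.
\end{equation}

In a recent study of Kerr echoes, Abedi placed the displaced horizon, by prescription, at the Boyer-Lindquist sphere whose area equals that of the final horizon \cite{Abedi}. To first order, the excess area of the sphere $r=r_++y$ is $(y/\kappa)\int W\,d\Omega$. The sum rule therefore shows that this prescription gives the mean displacement $\langle\eta\rangle$ of the event horizon. Eq.~\eqref{harnack} adds that the true displacement is nowhere less than $41\%$ of this value.

\section{Conclusion}\label{s7}

We have shown that the coincidence found in \cite{SA} is the leading term of an identity. The excess area of a membrane and the shift caused by a perturbation are governed by an elliptic operator and its adjoint. This gives Eq.~\eqref{sumrule} without solving for the shock wave. We supplemented the identity with optimal bounds on the last direction to scramble, for spherical black holes in any dimension $d\geq3$ and for the Kerr-Newman family. We also compared the echo time with the thermodynamic estimate uniformly over the Kerr-Newman-AdS family.

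These are results in classical Einstein gravity, to first order in the perturbation. They do not include stringy corrections or the quantum fluctuations of a near extremal throat. Furthermore, $t_*$ is a property of the shock wave. A particular correlator or mutual information decays at a value of $\alpha$ that depends on the probe, and we have not bounded this dependence. It would be interesting to know whether Schwarzschild also remains the worst case of Eq.~\eqref{KN} among rotating black holes in higher dimensions, with the constant taken from Eq.~\eqref{sph}.

\appendix

\section{Derivation of the Kerr-Newman-AdS Operator}\label{aA}

In ingoing co-rotating coordinates the metric is:
\begin{equation}
ds^2=-\frac\Delta\Sigma\Theta^2+2\Theta\,dr+\frac\Sigma{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}\Sigma\left[(r^2+a^2)d\varphi+\frac{a(r^2-r_+^2)}{R^2}dv\right]^2,
\end{equation}
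with $\Theta=(\Sigma_+/R^2)dv-a\sin^2\theta\,d\varphi$. Every section of the horizon has the metric:
\begin{equation}
\gamma=\frac{\Sigma_+}{\Delta_\theta}d\theta^2+\frac{R^4\Delta_\theta\sin^2\theta}{\Sigma_+}d\varphi^2,\qquad dA=R^2d\Omega.
\end{equation}
Consider the surface $v=v(x)$, $r=r_++y(x)$. To first order in $y$ we have $\Delta=2\kappa R^2y$. The relative change of the area element is half the trace of the change in the induced metric:
\begin{equation}
-\frac{\kappa R^2}{\Sigma_+}|\Theta|^2y+\Theta\cdot Dy+\frac{2r_+}{R^2}y+\frac{2ar_+}{R^4}\,y\,\partial_\varphi v.
\end{equation}
On the surface, the vector dual to $\Theta$ and its norm are:
\begin{equation}
\frac{\Sigma_+}{R^2}\left(Dv-\frac{a\,\partial_\varphi}{R^2\Delta_\theta}\right),\qquad|\Theta|^2=\frac{\Sigma_+^2}{R^4}\left(|Dv|^2-\frac{2a\,\partial_\varphi v}{R^2\Delta_\theta}+\frac{a^2\sin^2\theta}{\Sigma_+\Delta_\theta}\right).
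\end{equation}
The term containing $\partial_\varphi y$ alone integrates to zero. Integrating the other derivative of $y$ by parts, we get:
\begin{equation}
A-A_H=\int y\left[\frac W\kappa-D\cdot(\Sigma_+Dv)-\kappa\Sigma_+|Dv|^2+B\,\partial_\varphi v\right]d\Omega,
\end{equation}
with $W$ and $B$ as in Eqs.~\eqref{W} and \eqref{L}. The second order part of $\cL$ is $-D\cdot\Sigma_+D$, so the bracket equals $\kappa^{-1}e^{-\kappa v}\cL^\dagger e^{\kappa v}$.

Now put $y=\eta e^{\kappa v}$. By Eqs.~\eqref{phis} and \eqref{lambda}, the surface lies at $U\simeq-\fout\eta/\lambda$ and $V\simeq\fin e^{\kappa v}$. Comparing with Eq.~\eqref{area} gives:
\begin{equation}
\frac1{2\lambda}\int e^{\kappa v}\fin\,\cD(\fout\eta)\,dA=\frac1\kappa\int e^{\kappa v}\,\cL\eta\,d\Omega.
\end{equation}
Since $v(x)$ is arbitrary, $\cD h$ is a positive multiple of $\cL\eta$. Setting $v=0$ with $\eta$ arbitrary gives the measure in Eq.~\eqref{W}.

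It remains to bound $W$. Set $\rho=r_+^2/L^2$ and $\epsilon=a^2/L^2<1$. Then:
\begin{equation}\label{c1}
2\kappa R^2=\Delta'(r_+)=r_+(1+\epsilon+3\rho)-\frac{a^2+q^2}{r_+}.
\end{equation}
We have $a^2(1+\epsilon+3\rho)=(1+\epsilon)a^2+3\epsilon r_+^2\le3R^2$, so $\kappa a^2\le\frac32r_+$. Since also $\sin^2\theta\le\Delta_\theta$, it follows that $\kappa r_+/2\le W\le2\kappa r_+$.

\section{Proof of the Kerr-Newman Bound}\label{aB}

In this appendix we prove Eq.~\eqref{harnack}. Define:
\begin{equation}
\sigma=\frac{a^2}{r_+^2},\qquad\nu=\frac1{1+\sigma},\qquad W_0=2\kappa r_+=\frac{r_+^2-a^2-q^2}{R^2},\qquad W'=\frac{W_0}{\nu^2}.
\end{equation}
Then $0\le\sigma<1$, and:
\begin{equation}\label{ranges}
\frac{\Sigma_+}{R^2}\ge\nu,\qquad W\le W_0\le\frac{1-\sigma}{1+\sigma},\qquad W'\le1-\sigma^2.
\end{equation}
The derivative terms of $\cL$ integrate to zero, so:
\begin{equation}\label{total}
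\int\cL\eta\,d\Omega=\langle\eta\rangle\int W\,d\Omega=4\pi W_0\left(1-\frac{\sigma W_0}6\right)\langle\eta\rangle.
\end{equation}

\subsection{Removing the Rotation}

Let $z=\ln\tan(\theta/2)$, so that $\sin\theta=\sech z$ and $d\Omega=\sech^2z\,dz\,d\varphi$. Then:
\begin{equation}
\sech^2z\;\cL=-\left[\partial_z^2+\frac{\Sigma_+^2}{R^4}\partial_\varphi^2+B\sech^2z\,\partial_\varphi\right]+W\sech^2z.
\end{equation}
The bracket generates a diffusion $(z_\tau,\varphi_\tau)$ on the cylinder. Since $\eta>0$, $\cL\eta\ge0$ and $W\le W_0$, the Feynman-Kac formula gives:
\begin{equation}\label{FK}
\eta(z,\varphi)\ge\mathbb E\int_0^\infty d\tau\,\exp\left(-W_0\int_0^\tau\sech^2z_{\tau'}\,d\tau'\right)\sech^2z_\tau\;(\cL\eta)(z_\tau,\varphi_\tau).
\end{equation}
All coefficients depend only on $z$, which is a Brownian motion. Conditioned on its path, $\varphi_\tau$ is Gaussian, with some mean and with variance at least $2\nu^2\tau$. Its density on the circle is therefore an average of translates of $p_\tau$, the heat kernel of $\nu^2\partial_\varphi^2$. The heat kernel on a circle is smallest at separation $\pi$. Hence the conditional density of $\varphi_\tau$ is everywhere at least $p_\tau(\pi)$, whatever the drift $B$.

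Let $H_\tau(z,z')$ be the heat kernel of $-\partial_z^2+W_0\sech^2z$. Eq.~\eqref{FK} now implies:
\begin{equation}\label{red}
\eta(z,\varphi)\ge\int\left[\int_0^\infty H_\tau(z,z')\,p_\tau(\pi)\,d\tau\right](\cL\eta)(z',\varphi')\,d\Omega'.
\end{equation}
The bracket is a value of the Green function of $-\partial_z^2-\nu^2\partial_\varphi^2+W_0\sech^2z$.

Next set $\zeta=\nu z$, and regard $(\zeta,\varphi)$ as coordinates on a new unit sphere with metric $\sech^2\zeta\,(d\zeta^2+d\varphi^2)$. The operator becomes:
\begin{equation}
\nu^2\sech^2\zeta\,\left(-\nabla^2+\cV\right),\qquad\cV=W'\,\frac{\cosh^2\zeta}{\cosh^2(\zeta/\nu)}.
\end{equation}
Adding the poles does not change the Green function, because Brownian motion in two dimensions does not hit points. As $\delta(z-z')=\nu\,\delta(\zeta-\zeta')$, the bracket in Eq.~\eqref{red} is $1/\nu$ times a value of the Green function of $-\nabla^2+\cV$. We write the latter as $\tilde g(x,x')/(4\pi W')$ and let $g_{min}=\inf\tilde g$. Eqs.~\eqref{total} and \eqref{red} give:
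\begin{equation}\label{step1}
\frac{\min\eta}{\langle\eta\rangle}\ge\left(1-\frac{\sigma W_0}6\right)\nu\,g_{min}.
\end{equation}

\subsection{Comparison with a Constant Potential}

Let $g=g_{W'}$ be the function in Eq.~\eqref{g} with $d=3$, and write its hypergeometric factor as $F(s)=\sum_jf_js^j$. We need two properties of $g$. The first is:
\begin{equation}\label{logc}
g(\vartheta)\,g(\pi-\vartheta)\ge g(\pi/2)^2.
\end{equation}
To see this, note that $F'/F$ is the mean of the sequence $(j+1)f_{j+1}/f_j=j+W'/(j+1)$ with weights $f_js^j$. The sequence increases with $j$ because $W'\le1$. The derivative of the mean with respect to $\ln s$ is the covariance of the sequence with $j$, which is non-negative. So $\ln F$ is convex and $F(s)F(1-s)\ge F(1/2)^2$.

The second property follows from Gauss's formula $F(1/2)=\sqrt\pi/[\Gamma(\frac{1+b_+}2)\Gamma(\frac{1+b_-}2)]$. This equals the product of $1+W'/l(l+1)$ over odd $l$. By Eq.~\eqref{gpi}:
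\begin{equation}\label{geq}
g(\pi/2)=\prod_{l=2,4,\dots}\left(1+\frac{W'}{l(l+1)}\right)^{-1}.
\end{equation}

The potential $\cV$ is antipodally symmetric, lies between $0$ and $W'$, and has integral $4\pi\nu W'$. So the measure $d\varpi=(W'-\cV)\,d\Omega/(4\pi W')$ on the new sphere is positive, antipodally symmetric, and has mass $1-\nu$. The resolvent identity is:
\begin{equation}\label{res}
\tilde g(x,x')=g(x,x')+\int g(x,x'')\,\tilde g(x'',x')\,d\varpi(x'').
\end{equation}
In particular $\tilde g\ge g$. Replace $\tilde g$ by $g$ in the integral, and average the integrand over $x''$ and its antipode. By the arithmetic-geometric mean inequality and Eq.~\eqref{logc}, the average is at least $g(\pi/2)^2$. Replacing $\tilde g$ by $g_{min}$ instead, the same argument gives at least $g(\pi/2)\,g_{min}$. Therefore:
\begin{align}
g_{min}&\ge g(\pi)+(1-\nu)\,g(\pi/2)^2,\label{one}\\
g_{min}&\ge g(\pi)+(1-\nu)\,g(\pi/2)\,g_{min}.\label{two}
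\end{align}

\subsection{Evaluating the Bounds}

The Schwarzschild value of Eq.~\eqref{gpi} is $g_1(\pi)=\pi/\cosh(\sqrt3\pi/2)>0.4118$. Using $1-W'\ge\sigma^2$, we have:
\begin{equation}
\frac{g(\pi)}{g_1(\pi)}=\prod_{l\ge1}\left(1+\frac{1-W'}{l(l+1)+W'}\right)\ge1+\sigma^2\sum_{l\ge1}\frac1{l^2+l+1}\ge1+\frac23\sigma^2.
\end{equation}
In the last step we bounded the terms with $l\ge2$ below by $1/(l+1)(l+2)$. For $W'=1$ the first six terms of $F(1/2)$ give:
\begin{equation}
F(1/2)>1+\frac12+\frac3{16}+\frac7{96}+\frac{91}{3072}+\frac{637}{51200}>1.8.
\end{equation}
Eq.~\eqref{geq} decreases with $W'$, so $g(\pi/2)^2\ge g_1(\pi/2)^2>3.24\,g_1(\pi)^2>\frac43g_1(\pi)$. Inserting these estimates in Eq.~\eqref{one}:
\begin{equation}
\begin{split}
\frac{\nu\,g_{min}}{g_1(\pi)}&\ge\frac1{1+\sigma}\left(1+\frac23\sigma^2+\frac43\,\frac\sigma{1+\sigma}\right)=1+\frac{\sigma(1-\sigma+2\sigma^2)}{3(1+\sigma)^2}\\
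&\ge1+\frac{\sigma(1-\sigma)}{(2+\sigma)(3+\sigma)}=\left(1-\frac{\sigma(1-\sigma)}{6(1+\sigma)}\right)^{-1}.
\end{split}
\end{equation}
The second inequality holds because $(2+\sigma)(3+\sigma)-3(1+\sigma)^2=(1-\sigma)(3+2\sigma)\ge0$. By Eq.~\eqref{ranges}, the last expression is at least $(1-\sigma W_0/6)^{-1}$. Eq.~\eqref{step1} then gives $\min\eta\ge g_1(\pi)\langle\eta\rangle$, which is the first bound in Eq.~\eqref{harnack}.

For the second bound, we rearrange Eq.~\eqref{two} as:
\begin{equation}
\frac1{\nu\,g_{min}}\le\frac{1+\sigma\left[1-g(\pi/2)\right]}{g(\pi)}.
\end{equation}
The product formulas give $-\ln g(\pi)\le W'$ and $1-g(\pi/2)\le-\ln g(\pi/2)\le(1-\ln2)W'$. We also have $W'\le4W_0$ and $-\ln(1-\sigma W_0/6)\le W_0/5$. Therefore:
\begin{equation}
\ln\frac{\langle\eta\rangle}{\min\eta}\le\left[4(2-\ln2)+\frac15\right]W_0<\frac{11}2W_0=11\kappa r_+.
\end{equation}

\section{Comparing $\Seff$ with $S-S_{ext}$}\label{aC}

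In this appendix we prove Eq.~\eqref{ratio}. We set $G=1$ and use $\rho$ and $\epsilon$ from Appendix \ref{aA}. With $y=r-r_+$ we have:
\begin{equation}\label{Dexp}
\Delta=y\left(c_1+c_2y+\frac{4r_+y^2+y^3}{L^2}\right),\qquad c_1=2\kappa R^2,\qquad c_2=1+\epsilon+6\rho.
\end{equation}
Let $y_0=c_1/c_2$. By Eq.~\eqref{c1}, $y_0\le r_+$.

The mass, angular momentum and charge are $M=m/\Xi^2$, $J=aM$ and $Q=q/\Xi$. The entropy is $S=\pi s$ with $s=R^2/\Xi$. The equation of state of \cite{CCK} can be written as:
\begin{equation}
4\kappa Ms^2=P(s)-4J^2-Q^4,\qquad P(s)=\left(1+\frac{2Q^2}{L^2}\right)s^2+\frac{4s^3}{L^2}+\frac{3s^4}{L^4}.
\end{equation}
The extremal value $s_e=S_{ext}/\pi$ solves $P(s_e)=4J^2+Q^4$. Since $P$ is a positive combination of monomials of degrees two to four:
\begin{equation}
4\kappa Ms^2=P(s)-P(s_e)=K\,(s-s_e)\frac{P(s)}s,\qquad1\le K\le4.
\end{equation}
Using $2mr_+=R^2(1+\rho)+q^2$, we find:
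\begin{equation}
\frac{\Xi^2P(s)}{s^2}=(1+\rho)(1+3\rho+2\epsilon)+\frac{2q^2}{L^2}=(1+\rho)^2+\frac{4mr_+}{L^2}.
\end{equation}
On the other hand, Eq.~\eqref{W} gives $\Seff=2\pi r_+\lambda w/\Xi$, where $w\in[\frac14,1]$ is the mean of $W/(2\kappa r_+)$ with respect to $d\Omega$. Combining these expressions:
\begin{equation}\label{fac}
\frac{\Seff}{S-S_{ext}}=w\,K\,Z\,\frac\lambda{y_0},\qquad Z=\frac{4\rho+(1+\rho)^2\,r_+/m}{1+\epsilon+6\rho}.
\end{equation}

We first show that $\frac12\le Z\le2$. The upper bound follows from $m/r_+\ge(1+\rho)/2$. For the lower bound, $\kappa>0$ and Eq.~\eqref{c1} give $a^2+q^2<r_+^2(1+\epsilon+3\rho)$. This implies $m/r_+<1+\epsilon+2\rho$. It also implies $\epsilon\le\rho(1+\epsilon+3\rho)$, and hence $\epsilon\le3\rho$ when $\rho\le1/3$. For larger $\rho$ the same inequality follows from $\epsilon<1$. With the bound on $m$, the inequality $Z\ge\frac12$ reduces to:
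\begin{equation}
2+4\rho+6\rho^2-(1+\epsilon)^2\ge0.
\end{equation}
This holds because, for $\rho\ge\epsilon/3$, the left hand side is at least $(1-\epsilon)(3+\epsilon)/3$.

Next we bound $\lambda$. With $y_t=r_t-r_+\in[r_+/2,r_+]$, Eq.~\eqref{lambda} reads:
\begin{equation}
\ln\lambda=\lim_{\delta\to0}\left[\ln\delta+\int_\delta^{y_t}I(y)\,dy\right],\qquad I=\frac{c_1(r^2+a^2)}{R^2\Delta}.
\end{equation}
Since $c_2\ge2R^2/L^2$, comparing coefficients in Eq.~\eqref{Dexp} gives:
\begin{equation}
y(c_1+c_2y)\le\Delta\le y(c_1+c_2y)\,\frac{r^2+a^2}{R^2}.
\end{equation}
Together with $(r^2+a^2)/R^2\le(1+y/r_+)^2$ and $y_0\le r_+$, this implies:
\begin{equation}
0\le I-\frac1{y(1+y/y_0)}\le\frac{2r_++y}{r_+(r_++y)}.
\end{equation}
The integral of the right hand side up to $y=r_+$ is $1+\ln2$. Therefore:
\begin{equation}
\frac13\le\frac{y_t}{y_0+y_t}\le\frac\lambda{y_0}\le2e.
\end{equation}
Multiplying the bounds on the four factors in Eq.~\eqref{fac} proves Eq.~\eqref{ratio}. Eq.~\eqref{thermo} follows because $\ln24<\ln(16e)<0.61\times2\pi$.

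Finally, suppose that $r_+\ge L$. Eq.~\eqref{Dexp} gives $\Delta\ge y^2(r_++y)^2/L^2$, so:
\begin{equation}
\int_{r_+}^\infty I\,dy\le\frac{c_1L^2}{r_+^3}\le\frac{2+3\rho}\rho\le5.
\end{equation}
Moving the barrier beyond $2r_+$ thus raises $\ln\lambda$ by at most $5$, and $\ln(16e)+5<1.4\times2\pi$.

\end{document}
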